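# Contact, Inversion and Inversion Time for the Tippe Top with Viscous Friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard inversion theorems for the rolling and gliding Tippe Top (TT) assume that the top stays on the plane, and they do not describe how it turns over. We remove this assumption and determine the motion in three settings. First, for spins in an explicit interval and for every friction coefficient $\mu>0$, contact is never lost and almost every solution inverts, in a time $O(\mu+1/\mu)$. Second, for every TT satisfying the classical inversion conditions, and for weak or strong friction, solutions starting near the upright spin keep contact and follow an explicit first order law, uniformly in time. Third, for small eccentricity we obtain an explicit law that covers intermediate friction and finite nutation, and we find the friction that inverts the top fastest. As consequences we construct a monotone mean inclination angle and show that, at fast spin, gyroscopic balance holds for weak friction and fails for strong friction.

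*2010 Mathematics Subject Classification:* 70F40; 70E18; 70K65; 37B25

---

A rapidly spun Tippe Top turns upside down and raises its center of mass. The conditions on its eccentricity $\alpha$ and inertia ratio $\gamma$ go back to Hugenholtz [4]. If $1-\alpha<\gamma<1+\alpha$ and the Jellett integral exceeds a threshold, the inverted spin is the only stable asymptotic state [1, 2, 8]. The step from this fact to inversion uses LaSalle's theorem, and it applies only to solutions whose normal force $g_n$ stays nonnegative and finite. This is a real restriction, since $g_n$ is a quotient whose numerator and denominator can both vanish.

To study the motion itself, Rutstam [9] used the main equation for the TT (METT), which places the inclination angle $\theta$ in a moving potential well. The well is driven by two functions of time that remain unknown, both in [9] and in the later analysis [7]. Rutstam posed two problems. One is to define a mean inclination angle that increases monotonically. The other is to justify, for the TT, the gyroscopic balance condition of Moffatt and Shimomura [5], which Ueda, Sasaki and Watanabe [12] had examined numerically.

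The closest earlier work is that of Sidorenko [11]. For weak friction he derived first order averaged equations near regular precessions, and our weak friction law is his equation at zero nutation. What we add in that case is a proof, valid for all time and near the poles, that solutions follow this law and keep contact. Munitsyna [6] gives approximate equations for multicomponent friction and a class of initial conditions. The realization of rolling as a limit of large friction is classical; see [3] for a general treatment that includes the first order drift.

Our main results are the following.

- Proposition 1 proves contact and inversion, with a rate, under one explicit inequality. It involves no small parameter and holds for all $\mu>0$.
- Proposition 2 covers every TT that satisfies the classical conditions, for small or large $\mu$. For large $\mu$ it determines the unknown functions in the METT.
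- Proposition 3 covers intermediate $\mu$ and finite nutation, for small $\alpha$.

We have not found Proposition 1, the strong friction law or the law of Proposition 3 in the literature.

## 1 Notation and the model of the TT

We use the model of [9], in units where mass, radius and gravitational acceleration equal $1$. The top is a sphere with symmetry axis $\mathbf e$ and principal moments of inertia $I_1,I_1,I_3$. Its center of mass has position $\mathbf s$, and the vector from there to the contact point is $\mathbf a=\alpha\mathbf e-\hat z$, with $0<\alpha<1$. With $\mathbf L=\mathbb I\boldsymbol\omega$ and gliding velocity $\mathbf v=\dot{\mathbf s}+\boldsymbol\omega\times\mathbf a$, the equations are

$$
\ddot{\mathbf s}=\mathbf F-\hat z,\qquad \dot{\mathbf L}=\mathbf a\times\mathbf F,\qquad \dot{\mathbf e}=\frac{\mathbf L\times\mathbf e}{I_1},\qquad \mathbf F=g_n\hat z+\mathbf f,\quad \mathbf f=-\mu g_n\mathbf v. \tag{1.1}
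$$

Here $\mu>0$ is constant. Put $\gamma=I_1/I_3$, $\sigma=1/I_3$, $z=\cos\theta=\mathbf e\cdot\hat z$ and

$$
h=1-\alpha z,\qquad p=\alpha+(\gamma-1)z,\qquad q=\gamma(1-z^2)+(z-\alpha)^2 .
$$

Then $q'=-2p$ and $q+(z-\alpha)p=\gamma h$. The Jellett integral is $\lambda=-\mathbf L\cdot\mathbf a=L_z-\alpha L_3$. Throughout we assume the classical conditions

$$
1-\alpha<\gamma<1+\alpha,\qquad \lambda>0,\qquad \lambda^2>\alpha I_3\max_{|z|\le1}\frac{q^2}{p}. \tag{1.2}
$$

The first one says that $p>0$. The maximum is attained at $z=\pm1$, because $(q^2/p)'=-q\,[4p^2+(\gamma-1)q]/p^2$ and the bracket is positive for $\gamma\ge1$ and decreasing for $\gamma<1$.

We work on a fixed level of $\lambda$, and "almost every" refers to Lebesgue measure on it. The letters $c,C$ denote positive constants.

### 1.1 The reaction force

Let $\boldsymbol\eta,\boldsymbol\ell,\mathbf u$ be the horizontal parts of $\mathbf e,\mathbf L,\dot{\mathbf s}$, and let $\mathbf X=(\boldsymbol\eta,\boldsymbol\ell,\mathbf u)$. This vector vanishes only at the upright spin $x_+$ and the inverted spin $x_-$, and it is a coordinate system near each of them. With $b=\alpha L_z+(\gamma-1)L_3$ we have

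$$
\begin{gathered}
I_1\dot{\boldsymbol\eta}=\hat z\times(L_z\boldsymbol\eta-z\boldsymbol\ell),\qquad 
\dot{\boldsymbol\ell}=-\hat z\times(\alpha g_n\boldsymbol\eta+h\mathbf f),\qquad \dot{\mathbf u}=\mathbf f,\\
\mathbf v=\mathbf u+\hat z\times(h\boldsymbol\ell+b\boldsymbol\eta)/I_1 .
\end{gathered}\tag{1.3}
$$

Contact means that the center of mass is at height $h$, so $g_n=1-\alpha\ddot z$. Computing $\ddot z$ from (1.1) gives

$$
\Delta g_n+\mathbf d\cdot\mathbf f=N,\qquad\text{that is,}\qquad g_n=\frac{N}{\Delta-\mu\,\mathbf d\cdot\mathbf v}, \tag{1.4}
$$

where

$$
\Delta=1+\frac{\alpha^2|\boldsymbol\eta|^2}{I_1},\qquad \mathbf d=\frac{\alpha h}{I_1}\boldsymbol\eta,\qquad N=1+\frac{\alpha}{I_1}\,\dot{\mathbf e}\cdot(\mathbf L\times\hat z).
$$

We differentiate $\mathbf v$, use $\dot L_z=\alpha\dot L_3=\alpha\,\mathbf f\cdot(\hat z\times\boldsymbol\eta)$, and eliminate $g_n$ by the first form of (1.4). This gives

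$$
\dot{\mathbf v}=S\mathbf f+\mathbf r,\qquad \mathbf r=\frac{N}{\Delta}\mathbf d+\frac1{I_1}\hat z\times(b\dot{\boldsymbol\eta}-\alpha\dot z\boldsymbol\ell). \tag{1.5}
$$

The matrix $S$ is symmetric and smooth in $\mathbf e$. Its eigenvalues are $S_1=1+h^2/(I_1\Delta)$ along $\boldsymbol\eta$ and $S_2=1+q/I_1$ along $\hat z\times\boldsymbol\eta$. Equations (1.3), (1.5) and the first form of (1.4) hold for any horizontal force $\mathbf f$.

We say that a solution *keeps contact* if it exists for all $t\ge0$ with $0<g_n<\infty$. It *inverts* if, in addition, it tends to $x_-$.

### 1.2 The energy and the main equation

The energy $E=\frac12\dot{\mathbf s}^2+\frac12\boldsymbol\omega\cdot\mathbf L+h$ satisfies $\dot E=\mathbf f\cdot\mathbf v$. Since $\mathbf a\cdot\mathbb I\mathbf a=I_3q$, the Cauchy–Schwarz inequality gives the known bound

$$
E\ge E_\lambda(z)=\frac{\lambda^2}{2I_3q}+h, \tag{1.6}
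$$

with equality when $\boldsymbol\omega\parallel\mathbf a$ and $\mathbf u=0$. By (1.2), $E_\lambda'>0$ on $[-1,1]$. The states $x_\pm$ have energies $E_\pm=E_\lambda(\pm1)$, and $x_-$ is the unique minimum of $E$.

We use the following classification; see [2, 8] and [9, Section 2]. A solution with $\mathbf v\equiv0$ and $\mathbf f\equiv0$ is either a vertical spin or a tumbling motion, in which $\theta$ is constant, $\omega_3=(z-\alpha)\dot\varphi$ and $I_3p\dot\varphi^2=\alpha$. Here $\dot\varphi$ is the precession rate. A tumbling motion has $\lambda^2=\alpha I_3q^2/p$. Under (1.2), therefore, only $x_\pm$ remain.

We need two integrable systems, which we treat together: the frictionless top ($\chi=0$) and the rolling top ($\chi=1$). Put

$$
\Omega=\dot\varphi,\qquad w=\omega_3+(\alpha-z)\Omega,\qquad H=I_3+\chi h,\qquad Q=I_1+\chi q,\qquad J=\omega_3\sqrt Q .
$$

Both systems conserve $\lambda$, $J$ and

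$$
\begin{gathered}
E=\tfrac12\mathcal I(z)\dot\theta^2+V(z,J)+\tfrac12(1-\chi)|\mathbf u|^2,\\
V=\tfrac12(1-z^2)(I_1\Omega^2+\chi w^2)+\tfrac12I_3\omega_3^2+h .
\end{gathered}\tag{1.7}
$$

Here $\mathcal I=\Delta I_1$ for $\chi=0$ and $\mathcal I=I_1+|\mathbf a|^2$ for $\chi=1$. In $V$, the variables $\Omega$ and $\omega_3$ are eliminated by means of $J$ and $\sigma\lambda=\gamma(1-z^2)\Omega+(z-\alpha)\omega_3$.

For $\chi=1$, the quantity $\sqrt{I_3}\,J$ is the Routh function $D$ of [9], and (1.7) with time dependent $E$ and $J$ is the METT. For the gliding top this function satisfies [9]

$$
\dot J=\gamma\,Q^{-1/2}(\hat z\times\boldsymbol\eta)\cdot\dot{\mathbf v}\qquad(\chi=1). \tag{1.8}
$$

## 2 Contact and inversion for arbitrary friction

**Lemma 1.** (a) *The equations linearized at $x_+$ or $x_-$ have no nonzero solution with $\mathbf f\equiv\mathbf v\equiv0$.*

(b) *For each $\mu>0$, the initial states whose solutions keep contact and tend to $x_+$ form a set of measure zero.*

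*Proof.* (a) Identify horizontal vectors with complex numbers. The solutions in question form an invariant complex subspace. If it is nonzero, it contains a solution proportional to $e^{i\Omega t}$ for some $\Omega\in\mathbb C$. At $z=\pm1$ we have $b=pL_z$, $\lambda=hL_z$, $q=h^2$ and $h+zp=\gamma$. Thus (1.3) gives

$$
I_1\Omega\eta=L_z\eta-z\ell,\qquad \Omega\ell=-\alpha\eta,\qquad \Omega u=0,\qquad I_1u+i(h\ell+pL_z\eta)=0 .
$$

If $\Omega=0$, then $\eta=\ell=u=0$. Otherwise $u=0$, $\eta\neq0$ and $\ell=-pL_z\eta/h$. It follows that $\Omega=L_z/(I_3h)$ and $\lambda^2=\alpha I_3q^2/p$, which contradicts (1.2).

(b) Let $E_2$ be the quadratic part of $E$ at $x_+$. Along the linearized flow, $\dot E_2=-\mu|\mathbf v|^2$. By (a),

$$
E_2(\mathbf X(1))\le E_2(\mathbf X(0))-c|\mathbf X(0)|^2 .
$$

The form $E_2$ takes negative values, by the equality case of (1.6) and $E_\lambda'(1)>0$. For such initial data $-E_2$ grows geometrically, so some eigenvalue has positive real part.

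By the center-stable manifold theorem [10, Theorem III.7], every solution tending to $x_+$ eventually lies in a fixed local submanifold of positive codimension. Its preimages under the time-$n$ maps form a null set. ∎

Given an energy bound $E_0$, put $\mathcal T=E_0-1+\alpha$ and $\Lambda=\sqrt{2\mathcal T\max(I_1,I_3)}$.

**Proposition 1.** *Assume* (1.2) *and*

$$
2\alpha^2\mathcal T\left(\Lambda^2-\max(\lambda-\alpha\Lambda,0)^2\right)<I_1^3 . \tag{2.1}
$$

*For every $\mu>0$, each solution with $E(0)\le E_0$ and $0<g_n(0)<\infty$ keeps contact and tends to $x_+$ or $x_-$. Almost every such solution inverts. If $E(t_0)<E_+$, then*

$$
1+\cos\theta(t)\le\frac{C}{E_+-E(t_0)}\exp\left(-\frac{c\,\mu\,(t-t_0)}{1+\mu^2}\right),\qquad t\ge t_0 . \tag{2.2}
$$

*The constants depend on the top, on $\lambda$ and $E_0$, and on an upper bound for $g_n(0)$, but not on $\mu$.*

*Proof.* On the compact set $E\le E_0$ the kinetic energy is at most $\mathcal T$. Hence $|\dot{\mathbf e}|^2\le2\mathcal T/I_1$, $|\mathbf L|\le\Lambda$ and $L_z=\lambda+\alpha L_3\ge\lambda-\alpha\Lambda$. Condition (2.1) then gives $N\ge1-\alpha|\dot{\mathbf e}||\boldsymbol\ell|/I_1\ge c$.

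It remains to control the denominator in (1.4). Put $Y=\mu\,\mathbf d\cdot\mathbf v/\Delta$, so that $g_n=N/(\Delta(1-Y))$ and $Y(0)<1$. Since $S\mathbf d=S_1\mathbf d$, equation (1.5) gives

$$
\dot Y=\mu\left[-S_1g_nY+\frac{\mathbf d\cdot\mathbf r}{\Delta}+\mathbf v\cdot\frac{d}{dt}\frac{\mathbf d}{\Delta}\right].
$$

The last two terms in the bracket are bounded independently of $\mu$, while $g_nY\to\infty$ as $Y\to1$. Hence $Y\le\max(Y(0),Y_*)$ for some $Y_*<1$ independent of $\mu$. Also $Y\ge-C\mu$. The solution is therefore global, and

$$
\frac c{1+\mu}\le g_n\le C .
$$

With $\varepsilon=\mu/(1+\mu^2)$, these bounds give

$$
-\dot E=\varepsilon\left(g_n|\mathbf v|^2+|\mathbf f|^2/g_n\right)\ge c\,\varepsilon\left(|\mathbf v|^2+|\mathbf f|^2\right).
$$

For the $|\mathbf v|^2$ term we used $(1+\mu^2)g_n\ge c$.

Next we claim that, uniformly in $\mu$,

$$
\int_t^{t+1}\left(|\mathbf v|^2+|\mathbf f|^2\right)dt'\ge c|\mathbf X(t)|^2 . \tag{2.3}
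$$

If not, there are solutions on $[0,1]$ for which the integral is $o(|\mathbf X_n(0)|^2)$ and whose initial states converge. After elimination of $g_n$, the equations of motion are the frictionless equations plus a term linear in $\mathbf f$ with smooth coefficients. We apply Gronwall's inequality in two cases.

- If $\lim\mathbf X_n(0)\ne0$, the solutions converge to a frictionless solution with $\mathbf v\equiv0$ on $[0,1]$, and hence for all time by analyticity. This contradicts the classification in Section 1.2.
- If $\lim\mathbf X_n(0)=0$, a subsequence of $\mathbf X_n(t)/|\mathbf X_n(0)|$ converges to a solution excluded by Lemma 1(a).

This proves (2.3), and so $E(t)-E(t+1)\ge c\varepsilon|\mathbf X(t)|^2$. Thus $\mathbf X(t)\to0$, and Lemma 1(b) gives inversion for almost every solution.

Finally, let $\zeta=(E-E_-)/(E_+-E_-)$. Both $x_\pm$ are critical points of $E$, so $|\mathbf X|^2\ge c\,\zeta(1-\zeta)$. When $\zeta(t)<1$ we obtain

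$$
\zeta(t+1)\le\zeta(t)-c\varepsilon\,\zeta(t)\big(1-\zeta(t)\big).
$$

Hence $\zeta/(1-\zeta)$ decreases by a factor of at least $1+c\varepsilon$ per unit time. Since $1+z\le C\zeta$ by (1.6), we get (2.2). ∎

Condition (2.1) covers realistic tops. Take the dimensions used in [12]: radius $1.5$ cm, $\alpha=0.1$ and $I_1=I_3=2/5$. For the upright spin with angular velocity $\omega_0$ and $E_0=E_+$, conditions (1.2) and (2.1) hold when $4.52<\omega_0^2<50/3$. This includes all spins from $55$ to $104$ rad/s. The inequalities are strict, so they also hold for nearby initial states.

## 3 The law of inversion for weak and for strong friction

We now drop (2.1) and assume only (1.2). Weak friction is a perturbation of the system $\chi=0$, with $\varepsilon=\mu$. Strong friction is a perturbation of the system $\chi=1$, with $\varepsilon=1/\mu$.

### 3.1 Steady precessions

Put $B=I_3p+(z-\alpha)H=zQ-\chi p(1-z^2)$. The rules for differentiating $V$ are

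$$
\partial_z\omega_3=\frac{\chi p\,\omega_3}{Q},\quad (1-z^2)\partial_z\Omega=2z\Omega-\frac{H\omega_3}{Q},\quad \partial_J\omega_3=\frac1{\sqrt Q},\quad (1-z^2)\partial_J\Omega=\frac{\alpha-z}{\gamma\sqrt Q}. \tag{3.1}
$$

They give $V_z=B\Omega^2-H\omega_3\Omega-\alpha$ and $V_J=w\sqrt Q/\gamma$. The steady precessions, for which $V_z=0$, are thus the solutions of

$$
Hw\Omega=I_3p\,\Omega^2-\alpha,\qquad \sigma\lambda=q\Omega+(z-\alpha)w . \tag{3.2}
$$

This is a quadratic equation for $\Omega$. In a steady precession $g_n=1$. For $\chi=0$ we take $\mathbf u=0$, and then $\mathbf v=w\,\hat z\times\boldsymbol\eta$. For $\chi=1$ we have $\mathbf u=-w\,\hat z\times\boldsymbol\eta$ and $\mathbf f=w\Omega\boldsymbol\eta$.

With $\rho=\alpha/\Omega^2$, define

$$
\begin{aligned}
\mathcal K&=qH+(z-\alpha)(I_3p+\rho)=\gamma(1-z^2)H+(z-\alpha)(B+\rho),\\
\mathcal G&=(\rho+zQ)^2+(1-z^2)\Big[I_1Q+\chi\Big(Q\big(h-pz+\alpha w/\Omega\big)+p\rho\Big)\Big].
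\end{aligned}
$$

**Lemma 2.** *For each $z\in[-1,1]$, system* (3.2) *has exactly one solution with $\Omega>0$ and $w>0$. It is analytic in $z$, and $\mathcal K>0$, $\mathcal G>0$ along it. The values $j(z)$ of $J$ and $\mathcal E(z)$ of $E$ on this family satisfy*

$$
j'=\frac{\gamma\Omega\,\mathcal G}{\sqrt Q\,\mathcal K},\qquad \mathcal E'=\frac{w\Omega\,\mathcal G}{\mathcal K},
$$

*and $(1-z^2)V_{zz}=\Omega^2\mathcal G/Q$ for $|z|<1$.*

*Proof.* After elimination of $w$, the second equation of (3.2) reads

$$
\sigma\lambda=\Big(q+\frac{(z-\alpha)I_3p}{H}\Big)\Omega+\frac{\alpha(\alpha-z)}{H\Omega}.
$$

The coefficient of $\Omega$ is at least $\min(q,\gamma h)>0$. The right side therefore tends to infinity, and it is increasing for $z\ge\alpha$ and convex for $z<\alpha$.

The condition $w>0$ means $\Omega>\Omega_0=\sqrt{\alpha/(I_3p)}$. At $\Omega_0$ the right side equals $q\Omega_0$, which is less than $\sigma\lambda$ by (1.2). So there is exactly one root above $\Omega_0$, and the derivative $\mathcal K/H$ is positive there. Analyticity follows from the implicit function theorem.

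At a steady precession, $H\omega_3=\Omega(B-\rho)$. Applying (3.1) to $V_z$ gives

$$
\frac{(1-z^2)V_{zz}}{\Omega^2}=(1-z^2)\Big[I_1+\chi\Big(|\mathbf a|^2+\frac{\alpha\omega_3}{\Omega}-\frac{p(B-\rho)}Q\Big)\Big]+(B+\rho)\Big(2z-\frac{B-\rho}{Q}\Big)
$$

and

$$
V_{zJ}=-\frac{\Omega\,\mathcal K}{\gamma(1-z^2)\sqrt Q}.
$$

The first expression equals $\mathcal G/Q$. To see this, use

$$
(B+\rho)(2zQ-B+\rho)=(\rho+zQ)^2-\chi p^2(1-z^2)^2,\qquad |\mathbf a|^2+\frac{\alpha\omega_3}{\Omega}=h+\frac{\alpha w}{\Omega}.
$$

The formulas for $j'=-V_{zz}/V_{zJ}$ and $\mathcal E'=V_Jj'$ follow, and they extend to $z=\pm1$ by continuity.

It remains to prove that $\mathcal G>0$. This is clear at $z=1$. At $z=-1$ we have $\mathcal K=(1+\alpha)(Q-\rho)>0$, so $\mathcal G=(\rho-Q)^2>0$. For $|z|<1$, only the term $h-pz$ can be negative, and only when $\chi=1$ and $z>0$. In that case

$$
(\rho+zQ)^2\ge z^2Qq\ge(1-z^2)Q\,\gamma z^2,\qquad \gamma z^2+h-pz=1-2\alpha z+z^2>0,
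$$

so the first term of $\mathcal G$ outweighs it. ∎

### 3.2 The law of inversion

Along this family, friction dissipates energy at the rate $\varepsilon(1-z^2)w^2\Omega^{2\chi}$ to leading order. Dividing by $\mathcal E'$ suggests the law

$$
\dot\theta=\varepsilon\,\Gamma(\cos\theta)\sin\theta,\qquad \Gamma=w\,\Omega^{2\chi-1}\frac{\mathcal K}{\mathcal G}>0 . \tag{3.3}
$$

Let $Z(\tau)$ be the solution of $Z'=-(1-Z^2)\Gamma(Z)$ with $Z(0)=0$.

**Proposition 2.** *Fix any top and any $\lambda$ satisfying* (1.2), *and fix $\chi\in\{0,1\}$. For each $\delta>0$ there is $\delta'>0$ with the following property. If $\varepsilon<\delta'$, then every solution that starts within $\delta'$ of $x_+$ with $\mu|\mathbf v(0)|<\delta'$ satisfies:*

(i) *It keeps contact. For all $t\ge0$ we have $|g_n-1|\le\delta$, and $(\mathbf L,\mathbf u)$ is within $\delta$ of its value in the steady precession with the same axis $\mathbf e$.*

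(ii) *It inverts, unless its initial state lies in a set of measure zero. If $\theta(t_*)=\pi/2$, then*

$$
|\cos\theta(t)-Z(\varepsilon(t-t_*))|\le\delta\qquad\text{for all }t\ge0 .
$$

(iii) *The function $\bar z$ of the state defined in the proof satisfies $|\bar z-\cos\theta|\le\delta$, and it decreases strictly whenever $|\bar z|\le1-\delta$.*

Thus $\arccos\bar z$ is a monotone mean inclination angle; it marks the bottom of the potential well. For strong friction, the unknown functions of the METT are $\sqrt{I_3}\,j(Z)$ and $\mathcal E(Z)$, with uniformly small error. The time to pass from $\theta_1$ to $\theta_2$, where $0<\theta_1<\theta_2<\pi$, is

$$
\frac{1+o(1)}{\varepsilon}\int_{\theta_1}^{\theta_2}\frac{d\theta}{\Gamma(\cos\theta)\sin\theta}\qquad\text{as }\delta'\to0 .
$$

Hence the dependence on $\mu$ in (2.2) has the right order at both ends.

The following comparison lemma gives the uniformity in time. We use it again in Section 4.

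**Lemma 3.** *Let $\Gamma$ be Lipschitz near $[-1,1]$, with $c\le\Gamma\le C$, and define $Z$ as above. Suppose that on an interval containing $0$,*

$$
|\zeta|\le1+\delta,\qquad|\zeta(0)|\le\delta,\qquad |\zeta'+(1-\zeta^2)\tilde\Gamma(\tau)|\le\delta,
$$

*where $\tilde\Gamma\ge c$ and $|\tilde\Gamma(\tau)-\Gamma(\zeta(\tau))|\le\delta|\tau|$. If $\delta$ is small, then $\zeta-Z=O(\delta)$ uniformly on that interval.*

*Proof.* The difference $D=\zeta-Z$ satisfies

$$
D'=(\zeta+Z)\tilde\Gamma D-(1-Z^2)(\tilde\Gamma-\Gamma(Z))+O(\delta).
$$

For $\tau\ge0$ we have $\zeta\le1/4$, since $\zeta'<0$ at that value. Also $1-Z^2\le4e^{-2c\tau}$, and $Z\le-1/2$ after a fixed time $\tau_1$.

On $[0,\tau_1]$, Gronwall's inequality gives $D=O(\delta)$. For $\tau\ge\tau_1$ we have $|D|'\le(-c/4+Ce^{-2c\tau})|D|+C\delta$, which preserves this bound. The case $\tau\le0$ follows on replacing $(\zeta,\tau)$ by $(-\zeta,-\tau)$. ∎

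### 3.3 Proof of Proposition 2

Let $\mathcal F_0$ be the vector field of the integrable system on its level of $\lambda$. By Lemma 2, the steady precessions together with $x_\pm$ form a smooth invariant sphere $\Sigma$, parametrized by $\mathbf e$. We write a state as $x=(\mathbf e,y)$, where $y$ is the deviation of the momenta from their values on $\Sigma$. All objects below are invariant, or equivariant, under rotations about the vertical. We denote the generator of these rotations by $\mathcal R$.

**Step 1: reduction to a perturbation of $\mathcal F_0$.** We show that, as long as $x$ stays in a fixed small neighborhood of $\Sigma$,

$$
\dot x=\mathcal F_0+\varepsilon\mathcal F_1+O(\varepsilon\delta'),\qquad g_n=g_0(x)+O(\delta'),\qquad \mathcal F_1E=-\Pi . \tag{3.4}
$$

Here $g_0$ is the normal force of the integrable system, and $\Pi=(1-z^2)w^2\Omega^{2\chi}$ on $\Sigma$. For $\chi=0$ this is immediate from (1.4), with $x=(\mathbf e,\mathbf L,\mathbf u)$ and $\Pi=g_0|\mathbf v|^2$.

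For $\chi=1$ we take $x=(\mathbf e,\mathbf M)$, where

$$
\mathbf M=\mathbf L-\mathbf a\times\dot{\mathbf s}=\mathbb J\boldsymbol\omega-\mathbf a\times\mathbf v,\qquad \mathbb J\boldsymbol\omega=\mathbb I\boldsymbol\omega+\mathbf a\times(\boldsymbol\omega\times\mathbf a).
$$

Then $\lambda=-\mathbf M\cdot\mathbf a$ and $\dot{\mathbf M}=\alpha(\mathbf e\times\hat z+\dot{\mathbf s}\times\dot{\mathbf e})$. No reaction force appears in this equation, so $\dot x=\mathcal F(x,\mathbf v)$ with $\mathcal F$ smooth and $\mathcal F(x,0)=\mathcal F_0$.

In this case $E(x)$ and $J(x)$ denote the values for the rolling state $x$. Substituting $\boldsymbol\omega=\mathbb J^{-1}(\mathbf M+\mathbf a\times\mathbf v)$ shows that the true energy is $E(x)$ plus a quadratic form in $\mathbf v$.

Let $\mathbf f_0(x)$ be the horizontal rolling reaction, that is, $-S^{-1}\mathbf r$ at $\mathbf v=0$. The vector $\mathbf k=\mu\mathbf v$ satisfies

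$$
\varepsilon\dot{\mathbf k}=-\frac{N\,S\mathbf k}{\Delta-\mathbf d\cdot\mathbf k}+\mathbf r ,
$$

where $N$ and $\mathbf r$ are evaluated at $(x,\varepsilon\mathbf k)$. For $\varepsilon=0$ the right side vanishes at $\mathbf k_0=-\mathbf f_0/g_0$.

On $\Sigma$ we have $\mathbf k_0=-w\Omega\boldsymbol\eta$, so $\mathbf d\cdot\mathbf k_0\le0$. The Jacobian with respect to $\mathbf k$ is symmetric there, with negative eigenvalues $-S_1\Delta/(\Delta-\mathbf d\cdot\mathbf k_0)$ and $-S_2$. Near $\Sigma$ and $\mathbf k_0$ we therefore have

$$
\varepsilon\frac{d}{dt}|\mathbf k-\mathbf k_0|\le-c|\mathbf k-\mathbf k_0|+C\varepsilon .
$$

Initially $\mathbf k-\mathbf k_0=O(\delta')$, and this inequality preserves the bound. We obtain the first two parts of (3.4), with $\mathcal F_1=\partial_{\mathbf v}\mathcal F(x,0)\mathbf k_0$.

For the third part, apply the energy balance with the force $-S^{-1}\mathbf r$, which keeps $\mathbf v$ constant. It gives $dE\cdot\mathcal F(x,\mathbf v)=\mathbf f_0\cdot\mathbf v+O(|\mathbf v|^2)$. Hence $\Pi=|\mathbf f_0|^2/g_0$.

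In both cases the true energy is nonincreasing, so $E(x(t))\le E(x(s))+O(\delta')$ for $t\ge s$.

**Step 2: the nutation energy.** Since $j'>0$, we can define

$$
\bar z=j^{-1}(J(x)),\qquad W=E-\mathcal E(\bar z),
$$

with $j$ and $\mathcal E$ continued analytically slightly beyond $\pm1$. Both are integrals of $\mathcal F_0$, and $\bar z=z+O(|y|)$.

Away from the poles, (1.7) and $V_{zz}>0$ show that $W$ has a transversally nondegenerate minimum, equal to $0$, along $\Sigma$. At a pole, $dW=0$ by continuity. On the fiber over the pole, $J$ is constant and $W$ is the kinetic energy of the horizontal components of the velocities. Thus $c|y|^2\le W\le C|y|^2$ near $\Sigma$.

In particular $\mathcal F_1W=0$ on $\Sigma$, which gives $\mathcal F_1\bar z=-\Pi/\mathcal E'$ there. Hence

$$
\dot{\bar z}=-\varepsilon\big[(1-\bar z^2)\Gamma(\bar z)+O(|y|+\delta')\big]. \tag{3.5}
$$

**Step 3: a corrector.** The field $\mathcal F_0-\Omega(z)\mathcal R$ vanishes on $\Sigma$. Let $\dot y=A(\mathbf e)y$ be its linearization in the normal directions. By (1.7) and Lemma 2, the eigenvalues of $A$ away from the poles are

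$$
\pm i\Omega\sqrt{\mathcal G/(\mathcal IQ)},
$$

together with $\pm i\Omega$ when $\chi=0$. They are bounded away from zero, so $A$ is invertible on all of $\Sigma$.

Write $\mathcal F_1W=l(\mathbf e)y+O(|y|^2)$ and put $\Phi=-lA^{-1}y$. Since $\mathcal R\Phi=0$, we get

$$
\Psi:=\mathcal F_1W+\mathcal F_0\Phi=O(|y|^2),\qquad \frac d{dt}(W+\varepsilon\Phi)=\varepsilon\big(\Psi+O(\delta')\big). \tag{3.6}
$$

In particular $\Psi\le CW$ near $\Sigma$.

**Step 4: damping near $x_+$.** A solution may stay near $x_+$ for an arbitrarily long time, so there we need $\Psi\le-cW$.

The linearization of $\mathcal F_0$ at $x_+$ is complex linear. It has one mode tangent to $\Sigma$, with frequency $\Omega$, and one ($\chi=1$) or two ($\chi=0$) normal modes. The frequencies are real and distinct. Indeed, the normal frequencies differ from $\Omega$ because $A$ is invertible. For $\chi=0$ they are $0$ and the second root of $I_1\Omega^2-L_z\Omega-\alpha=0$, which is nonzero.

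The quadratic parts $E_2$ and $W_2$ of the integrals $E$ and $W$ are therefore diagonal Hermitian forms in the mode amplitudes. The form $W_2$ is positive on the normal modes. The form $E_2$ is negative on the tangent mode, because $\mathcal E'(1)>0$, and it is positive definite on the complex hyperplane $\eta=0$. Hence $E_2$ is also positive on the normal modes.

Now evaluate the quadratic part $\Psi_2$ on a single normal mode. The term $\mathcal F_0\Phi$ contributes nothing, because the mode is a uniform rotation and $\Phi$ is invariant. Since $W_2$ and $E_2$ are both diagonal,

$$
\Psi_2=\frac{W_2}{E_2}\,(\mathcal F_1E)_2=-\frac{W_2}{E_2}\,\Pi_2 .
$$

Here $\Pi_2$ is $|\mathbf v|^2$ for $\chi=0$ and $|\mathbf f_0|^2$ for $\chi=1$. It is positive by Lemma 1(a).

For $\chi=0$, the form $\Psi_2$ may also contain a cross term between the two normal modes. Their frequencies differ, so this term is the $\mathcal F_0$-derivative of another cross term. We remove it by adding to $\Phi$ an invariant quadratic form in $y$, which preserves (3.6). Then $\Psi_2$ is negative definite in $y$, and $\Psi\le-cW$ near $x_+$.

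**Step 5: the passage from pole to pole.** Choose $\delta\gg\delta_1\gg\delta_2\gg\delta'$, in this order. As long as $|y|\le\delta_2$, equation (3.5) shows that $\bar z$ decreases at a rate at least $c\varepsilon\delta_1$ on $[-1+\delta_1,1-\delta_1]$. It therefore crosses this interval at most once, in a time at most $C/(\varepsilon\delta_1)$.

Before the crossing, Step 4 and (3.6) give $W=O(\delta')$. During the crossing, Gronwall's inequality gives $W=O(\delta'e^{C/\delta_1})$. For small $\delta'$ this keeps $|y|<\delta_2$ until the crossing is complete.

From then on $E\le E_-+O(\delta_1)$. This confines $x$ to a neighborhood of $x_-$ that shrinks with $\delta_1$. Hence $|y|$ stays as small as we wish for all $t\ge0$, and (3.4) holds throughout. This proves (i), and (3.5) gives (iii).

The solution stays in a compact set on which $g_n>0$. By LaSalle's theorem and Section 1.2, it tends to $x_+$ or $x_-$. Lemma 1(b), and Lemma 3 applied to (3.5), give (ii). ∎

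### 3.4 The gyroscopic balance condition

Gyroscopic balance is the statement that $\xi=I_3\omega_3-I_1\dot\varphi\cos\theta$ is negligible. The product $\xi\sin\theta$ is the component of $\mathbf L$ along $\boldsymbol\eta$. On $\Sigma$, equation (3.2) gives $\xi=I_3(w-p\Omega)=-\alpha/\Omega-\chi hw$. By Proposition 2(i),

$$
\left|\xi+\frac{\alpha}{\Omega}+\chi hw\right|\sin\theta\le\delta\qquad\text{for all }t\ge0,
$$

where $\Omega$ and $w$ are the solutions of (3.2) at $z=\cos\theta$.

Consider the limiting value of $\xi$ for fast spin, $\lambda\to\infty$.

- For weak friction, $\xi/(I_3\Omega)=O(\lambda^{-2})$, so balance holds. The value $-\alpha/\Omega$ is the one about which $\xi$ oscillates in the computations of [12].
- For strong friction, $\xi/(I_3\Omega)\to-hp/(I_3+h)\neq0$. Balance fails by a fixed relative amount, although the top inverts.

## 4 The law of inversion for a TT with small eccentricity

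For small $\alpha$ we can treat the friction coefficients between the two limits, and the nutation need not be small. Fix $\sigma>0$, $\kappa\in(-1,1)$ and $n_0>0$, and let $\gamma=1+\kappa\alpha$ and $\lambda=I_3n_0$. Define

$$
P(\zeta,n)=\frac{(n^2-\sigma)n_0}{n}+\frac{\kappa\,\zeta\,(n^2+n_0^2)}2 .
$$

Fix $n_1>n_0$ such that $P(\pm1,n)>0$ for $n_0\le n\le n_1$. At $n=n_0$ this condition reads $n_0^2(1-|\kappa|)>\sigma$, which is the limit of (1.2) as $\alpha\to0$. If $\kappa=0$ and $n_0^2>\sigma$, every $n_1$ is allowed.

Let $\Theta$ be the angle between $\boldsymbol\omega$ and $\mathbf e$, and let $\beta$ be the angle between $\boldsymbol\omega$ and $\hat z$. The axis turns about $\boldsymbol\omega$, and $|\theta-\Theta|\le\beta$. When $\beta\le\Theta\le\pi-\beta$, the angle $\Theta$ is the middle of the nutational band and $\beta$ is its half-width. We measure the energy by the number $\bar n>0$ defined by

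$$
E=1+\frac{n_0^2}{2\sigma}+\frac{1+\sigma}{2\sigma}(\bar n^2-n_0^2).
$$

**Proposition 3.** *Fix also $\mu_0>0$ and $C_0>0$. For all sufficiently small $\alpha$ and all $\mu\ge\mu_0$, every solution with $\bar n(0)\le n_1$ and $\mu|\mathbf v(0)|\le C_0$ keeps contact, and almost every one inverts. For $t\ge t_0=(2/\mu)\log(1/\alpha)$,*

$$
g_n=1+O(\alpha),\qquad\cos\beta=n_0/\bar n+O(\alpha),\qquad \dot{\bar n}=O(\alpha^2/\mu).
$$

*If $\omega_3(t_*)=0$ for some $t_*\ge t_0$, and $n_*=\bar n(t_*)$, then*

$$
\cos\Theta(t)=Z(t-t_*)+O(\alpha)\qquad\text{for all }t\ge t_0,
$$

*where now*

$$
\dot Z=-\frac{\alpha\sigma\mu}{\mu^2(1+\sigma)^2+n_*^2}\,(1-Z^2)\,P(Z,n_*),\qquad Z(0)=0 . \tag{4.1}
$$

*Moreover, there is a function $\zeta=\cos\Theta+O(\alpha)$ of the state that decreases strictly whenever $t\ge t_0$ and $1-\zeta^2\ge C\alpha$. All constants are independent of $\alpha$, $\mu$ and $t$.*

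*Proof.* For small $\alpha$, conditions (1.2) and (2.1) hold and $g_n(0)=1+O(\alpha)$. The first assertion therefore follows from Proposition 1.

Let $\mathbf k=\mu\mathbf v$. We have $\mathbf r=O(\alpha)$, and $g_n=1+O(\alpha)$ as long as $|\mathbf k|\le C_0+1$. By (1.5),

$$
\frac d{dt}|\mathbf k|\le\mu\left(-\tfrac12|\mathbf k|+C\alpha\right).
$$

For $t\ge t_0$ it follows that $\mathbf f=O(\alpha)$, $\mathbf v=O(\alpha/\mu)$, $\dot{\boldsymbol\omega}=O(\alpha)$ and $\dot E=O(\alpha^2/\mu)$.

The Jellett integral gives $\omega_z=n_0+O(\alpha)$, and (1.3) gives $\mathbf u=-\hat z\times\boldsymbol\omega+O(\alpha)$. Hence $n:=|\boldsymbol\omega|=\bar n+O(\alpha)$ and $n_0-O(\alpha)\le\bar n\le n_1$. This proves the estimates for $g_n$, $\beta$ and $\bar n$.

Put $\bar\mu=\mu(1+\sigma)$, $\mathbf e_1=\boldsymbol\omega\times\mathbf e$ and $\mathbf e_2=\boldsymbol\omega\times\mathbf e_1$. Expanding (1.5) gives

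$$
\dot{\mathbf v}=-\bar\mu\mathbf v+\alpha\mathbf R+O(\alpha^2),\qquad \mathbf R=\sigma\boldsymbol\eta+\kappa\omega_3\,\hat z\times\mathbf e_1+(\mathbf e_2)_{\rm hor}.
$$

Let $Y_i=\mathbf v\cdot(\hat z\times\mathbf e_i)$ and $R_i=\mathbf R\cdot(\hat z\times\mathbf e_i)$. Since $\dot{\mathbf e}_1=\mathbf e_2+O(\alpha)$ and $\dot{\mathbf e}_2=-n^2\mathbf e_1+O(\alpha)$,

$$
\dot Y_1=-\bar\mu Y_1+Y_2+\alpha R_1+O(\alpha^2),\qquad \dot Y_2=-\bar\mu Y_2-n^2Y_1+\alpha R_2+O(\alpha^2).
$$

Therefore

$$
Y_1=\alpha\,\frac{\bar\mu R_1+R_2}{\bar\mu^2+n^2}-\frac d{dt}\,\frac{\bar\mu Y_1+Y_2}{\bar\mu^2+n^2}+O(\alpha^2/\mu). \tag{4.2}
$$

Let $\langle\cdot\rangle$ denote the mean over the rotation of $\mathbf e$ about a fixed $\boldsymbol\omega$. The function $R_2$ is the derivative along this rotation of

$$
\sigma\,\mathbf e\cdot(\hat z\times\mathbf e_1)+\tfrac12\kappa\omega_3|\hat z\times\mathbf e_1|^2,
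$$

so $\langle R_2\rangle=0$. Next,

$$
R_1=-\sigma(\omega_z-\omega_3z)+\kappa\omega_3\big(|\mathbf e_1|^2-\dot z^2\big)+\omega_z|\mathbf e_1|^2 .
$$

Here $|\mathbf e_1|^2=n^2\sin^2\Theta$, $\langle\omega_3z\rangle=\omega_z\cos^2\Theta$ and $\langle\dot z^2\rangle=\frac12(n^2-\omega_z^2)\sin^2\Theta$. Thus

$$
\langle R_1\rangle=n\sin^2\Theta\;P(\cos\Theta,n)+O(\alpha).
$$

Each difference $R_i-\langle R_i\rangle$ is the derivative along the rotation of a smooth function of $(\boldsymbol\omega,\mathbf e)$. Since $\dot{\boldsymbol\omega}=O(\alpha)$, it is the time derivative of that function up to $O(\alpha)$. Equation (4.2) becomes

$$
Y_1=\frac{\alpha\bar\mu\,n\sin^2\Theta\;P(\cos\Theta,n)}{\bar\mu^2+n^2}+\dot Y_0+O(\alpha^2/\mu), \tag{4.3}
$$

where $Y_0=O(\alpha/\mu)$ is a function of the state.

We now use the Routh function, with $\chi=1$. Put $\tilde J=J-\gamma Q^{-1/2}(\hat z\times\boldsymbol\eta)\cdot\mathbf v$. We have $Q=1+I_3+O(\alpha)$ and $\dot Q=O(\alpha)$, so (1.8) gives

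$$
\frac{\tilde J}{\sqrt{1+I_3}}=\omega_3+O(\alpha),\qquad \frac d{dt}\frac{\tilde J}{\sqrt{1+I_3}}=-\frac{\sigma}{1+\sigma}Y_1+O(\alpha^2/\mu).
$$

Define

$$
\zeta=\frac1{\bar n}\left(\frac{\tilde J}{\sqrt{1+I_3}}+\frac{\sigma Y_0}{1+\sigma}\right).
$$

Then $\zeta=\cos\Theta+O(\alpha)$. In the time $\tau=\alpha(t-t_*)/\mu$, equation (4.3) yields

$$
\frac{d\zeta}{d\tau}=-(1-\zeta^2)\frac{\sigma\mu^2P(\zeta,\bar n)}{\bar\mu^2+\bar n^2}+O(\alpha),\qquad\frac{d\bar n}{d\tau}=O(\alpha).
$$

The fraction is Lipschitz in $(\zeta,\bar n)$ and lies between positive constants, uniformly for $\mu\ge\mu_0$. This gives the monotonicity of $\zeta$. Lemma 3, with $\delta=O(\alpha)$, gives (4.1). ∎

Equation (4.1) is elementary. Write $P(\zeta,n_*)=P_0+P_1\zeta$ and fix $\zeta_1\in(0,1)$. The passage from $\cos\Theta=\zeta_1$ to $\cos\Theta=-\zeta_1$ takes the time

$$
T=\big(1+O(\alpha)\big)\,\frac{\mu^2(1+\sigma)^2+n_*^2}{\alpha\sigma\mu\,(P_0^2-P_1^2)}\left[P_0\log\frac{1+\zeta_1}{1-\zeta_1}-P_1\log\frac{P_0+P_1\zeta_1}{P_0-P_1\zeta_1}\right].
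$$

For given $n_*$, the leading term is smallest at $\mu=n_*/(1+\sigma)$. In physical units, inversion is fastest when

$$
\mu g\left(1+\frac{mR^2}{I_3}\right)=|\boldsymbol\omega|,
$$

that is, when the relaxation rate of the gliding velocity equals the angular velocity.

Without nutation ($n_*=n_0$), the law (4.1) reads

$$
\dot\theta=\frac{\alpha\sigma\mu\,\big(n_0^2(1+\kappa\cos\theta)-\sigma\big)}{\mu^2(1+\sigma)^2+n_0^2}\,\sin\theta .
$$

As $\mu\to0$ and $\mu\to\infty$, this agrees with the leading term in $\alpha$ of (3.3) for $\chi=0$ and $\chi=1$, respectively.

## 5 Conclusions

The classical conditions (1.2) imply inversion, with no assumption that the top stays on the plane, in two broad situations. One is the explicit range (2.1), for all friction coefficients. The other is weak or strong friction, for all admissible tops and spins and for initial states near the upright spin.

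For weak or strong friction, and for small eccentricity, the motion follows an explicit law uniformly in time. These laws give the inversion time and a monotone mean inclination angle. They also show that gyroscopic balance is a property of weak friction and is not needed for inversion.

The results concern viscous friction with a constant coefficient. In Proposition 2 the constant $\delta'$ depends on the top and on $\lambda$, and it is not explicit. For intermediate friction and spins that violate (2.1), it remains open whether contact is kept.
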